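\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title{Traveling waves with prescribed momentum above the sonic line for the Gross--Pitaevskii equation in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We look for traveling waves of the three-dimensional Gross--Pitaevskii equation with prescribed momentum $p$. Jones and Roberts predicted two branches of such waves. Minimizing the energy $E$ only gives waves with $E\le\sqrt2\,p$, and requires $p\ge p_0>0$. We obtain two results in the region $E>\sqrt2\,p$. First, for every large $p$ there is a vortexless mountain pass wave with momentum $p$ and with $E-\sqrt2\,p$ of order $1/p$, as predicted for the upper branch. Second, there is $p_*<p_0$ such that every $p>p_*$ is the momentum of a local minimizer of the energy. Each such $p$ is also the momentum of a mountain pass wave, unless there exists a wave of momentum at most $p$ that travels exactly at the speed of sound.
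\end{abstract}

\section{Introduction}

This paper deals with the problem
\[
\left\{
\begin{array}{l}
ic\,\partial_1\psi+\Delta\psi+(1-|\psi|^2)\psi=0\quad\text{in }\R^3,\smallskip\\
c\in\R,\quad \psi\in S_p,
\end{array}
\right.
\tag{$T_p$}
\]
where $p>0$, $S_p=\{\psi\in\cE: P(\psi)=p\}$ and
\[
\cE=\{\psi:\R^3\to\C\ :\ \psi-1\in L^6,\ \n\psi\in L^2,\ 1-|\psi|^2\in L^2\}.
\]
The momentum $P$ is the usual extension to $\cE$ of $\frac12\int\langle i\partial_1\psi,\psi-1\rangle$, see \eqref{defP}.

A solution of $(T_p)$ gives a traveling wave $w(x,t)=\psi(x_1-ct,x_2,x_3)$ of the Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\partial_tw=\Delta w+(1-|w|^2)w .
\end{equation}
Solutions are the critical points on $S_p$ of the energy
\[
E(\psi)=\frac12\int_{\R^3}|\n\psi|^2+\frac14\int_{\R^3}(1-|\psi|^2)^2,
\]
and the speed $c$ is the Lagrange multiplier. The speed of sound is $\sqrt2$. We call $E=\sqrt2\,p$ the sonic line of the $(p,E)$ plane.

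The expected picture goes back to the numerical and formal work of Jones and Roberts \cite{JR}, see also \cite{JPR}. Every momentum larger than a critical one should be carried by two waves. The lower branch starts above the sonic line, crosses it and ends with large vortex rings. It should be stable. The upper branch stays above the sonic line and approaches it as $p\to\infty$, where it consists of vortexless rarefaction pulses.

At prescribed momentum, the known results come from minimization. Vortex rings of large momentum were found in \cite{BOS}. B\'ethuel, Gravejat and Saut \cite{BGS}, and Chiron and Mari\c s \cite{CM2}, studied the threshold
\begin{equation}\label{p0}
p_0=\inf\{P(\psi):\ \psi\in\cE,\ E(\psi)<\sqrt2\,P(\psi)\}\in(0,\infty).
\end{equation}
They proved that $\inf_{S_p}E$ is attained if and only if $p\ge p_0$, and that it equals $\sqrt2\,p$ for $p\le p_0$. Since $\inf_{S_p}E\le\sqrt2\,p$ for all $p$, global minimization detects neither the upper branch nor the initial part of the lower one.

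More is known at prescribed speed. There are no supersonic waves \cite{Gr1}. Mari\c s \cite{Ma} found a wave for every $c\in(0,\sqrt2)$; see \cite{BR} for another proof and \cite{GLQW} for the recent solution of the planar case. Slow waves with several vortex rings were constructed in \cite{AHLW}. The work closest to ours is that of Chiron and Mari\c s \cite{CM1}. They showed that, as $c\to\sqrt2$, the waves of \cite{Ma} are rarefaction pulses described by ground states of the KP-I equation, and that their momenta tend to infinity. These waves are not known to depend continuously on $c$, so the set of their momenta might have infinitely many gaps. Whether sonic waves exist is open in $\R^3$. They are expected not to, and in $\R^2$ this is proved in \cite{Gr3}.

Here we solve $(T_p)$ above the sonic line. Our first result provides the upper branch at every large momentum.

\begin{teo}\label{T1}
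There are $p_1,C>0$ such that, for every $p>p_1$, problem $(T_p)$ has a mountain pass solution $(\psi_p,c_p)$ with
\[
\frac1{Cp}\le E(\psi_p)-\sqrt2\,p\le\frac Cp,\qquad
\frac1{Cp^2}\le\sqrt2-c_p\le\frac C{p^2}.
\]
The function $\psi_p$ has no zeros, and $\|\psi_p-1\|_\infty\to0$ as $p\to\infty$.
\end{teo}

The second result needs no largeness assumption and reaches below $p_0$.

\begin{teo}\label{T2}
There is $p_*\in(0,p_0)$ such that the following holds for every $p>p_*$.
\begin{enumerate}
\item Problem $(T_p)$ has a solution $\phi_p$, with speed in $(0,\sqrt2)$, which is a local minimizer of $E$ on $S_p$. If $p<p_0$, then $E(\phi_p)>\sqrt2\,p$.
\item Assume that there is no nonconstant traveling wave in $\cE$ with speed $\sqrt2$ and momentum at most $p$. Then $(T_p)$ also has a mountain pass solution, with speed in $(0,\sqrt2)$ and energy larger than both $E(\phi_p)$ and $\sqrt2\,p$.
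\end{enumerate}
\end{teo}

\begin{rem}
Theorem \ref{T1} and the first part of Theorem \ref{T2} are unconditional. We do not obtain the whole Jones--Roberts diagram. In the bounded range $p_*<p\le p_1$ we only reduce the existence of the second wave to the conjectured absence of sonic waves. We also do not claim that $p_*$ is optimal, or that our solutions form continuous curves.
\end{rem}

\begin{rem}
In Section 4.1 we minimize a function of $E$ and $P$ over a union of components of one of its sublevel sets, and we show that all minimizing sequences are precompact up to translations. Equation \eqref{GP} is globally well posed in $\cE$ and conserves $E$ and $P$ \cite{Ge,CM2}. The argument of \cite{CL} then gives orbital stability of the set of these minimizers, also for $p_*<p<p_0$.
\end{rem}

Our strategy comes from the paper of Molle, Riey and Verzini \cite{MRV} on mass supercritical Schr\"odinger equations with prescribed $L^2$ norm, which builds on \cite{Je}. There, a Gagliardo--Nirenberg inequality produces a barrier that is uniform in the mass, and this barrier yields both a local minimizer and a mountain pass. The Pohozaev identity shows that the multiplier is positive, so that a splitting lemma for the unconstrained functional applies. We follow this scheme with $P$ as the mass, $E-\sqrt2\,P$ as the energy and $\sqrt2-c$ as the multiplier.

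The last step of \cite{MRV} excludes splitting by comparison with the explicit energy of a limit problem. No such formula is available here. Instead we show that two distant waves with the same speed lower their action by traveling side by side. It follows that a split configuration cannot separate two components of a sublevel set. The use of an attractive interaction to restore compactness goes back to Taubes \cite{Ta} and Bahri and Li \cite{BL}. The description of mountain passes through components of sublevel sets is due to Hofer \cite{Ho}.

Section 2 contains the functional setting, the basic estimates and the splitting lemma. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4, respectively.

\section{Notation and preliminary results}

We write $x=(x_1,x')$, $\n'=(\partial_2,\partial_3)$ and $\langle a,b\rangle=\operatorname{Re}(a\bar b)$. Integrals are over $\R^3$, $\|\cdot\|_q$ is the $L^q$ norm, and $\dot H^1=\{v\in L^6:\n v\in L^2\}$. The value of $C$ may change from line to line.

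Fix $\Theta\in C_c^\infty(\C;\R)$ equal to the principal argument on $\{|z-1|\le\frac12\}$. For $\psi\in\cE$ set
\begin{equation}\label{defP}
\eta=1-|\psi|^2,\quad j=\operatorname{Im}(\bar\psi\n\psi),\quad
\omega=\tfrac12\big(\n(\Theta(\psi))-j\big),\quad P(\psi)=\int\omega_1 .
\end{equation}
Where $|\psi-1|\le\frac12$ we write $\psi=\rho e^{i\theta}$, and then $\omega=\frac12\eta\n\theta$. Elsewhere $|\omega|\le C|\psi-1||\n\psi|\le C|\psi-1|^3|\n\psi|$. Hence $\omega\in L^1$. On almost every line parallel to $e_1$, the function $\psi$ tends to $1$ at both ends. Therefore
\begin{equation}\label{zero}
\Phi\in C^1(\C),\quad\partial_1(\Phi(\psi))\in L^1\qquad\Longrightarrow\qquad\int\partial_1(\Phi(\psi))=0 .
\end{equation}
We split $E=A+B+V$, where
\[
A=\frac12\int|\partial_1\psi|^2,\qquad B=\frac12\int|\n'\psi|^2,\qquad V=\frac14\int\eta^2,
\]
and we put
\[
F=E-\sqrt2\,P,\qquad \la=\sqrt2-c,\qquad I_c=E-cP=F+\la P .
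\]
Where $|\psi-1|\le\frac12$, setting $\kappa=\sqrt2\,\partial_1\theta$, we have
\begin{equation}\label{dens}
\tfrac12|\partial_1\psi|^2+\tfrac14\eta^2-\sqrt2\,\omega_1
=\tfrac12(\partial_1\rho)^2+\tfrac14(\kappa-\eta)^2-\tfrac14\eta\kappa^2 .
\end{equation}
The Sobolev inequality, optimized over dilations of $x_1$, gives
\begin{equation}\label{sob}
\|\psi-1\|_6^6\le CAB^2 .
\end{equation}
The next estimate plays the role of the Gagliardo--Nirenberg inequality.

\begin{lemma}\label{LGN}
There is $C_0\ge1$ such that $F\ge B-C_0AB^2$ on $\cE$.
\end{lemma}

\begin{proof}
Choose $\Phi\in C^1_c(\C)$ with $\Phi(\rho e^{i\theta})=\sqrt2\,\theta\,\eta|\eta|$ on $\{|z-1|\le\frac12\}$, where $\eta=1-\rho^2$. As for $\omega$, we have $\partial_1(\Phi(\psi))\in L^1$. By \eqref{zero}, $F-B=\int\ell$, where
\[
\ell=\tfrac12|\partial_1\psi|^2+\tfrac14\eta^2-\sqrt2\,\omega_1+\partial_1(\Phi(\psi)).
\]
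Let $\delta>0$ be small and let $d=\kappa-\eta$. Where $|\psi-1|\le\delta$, formula \eqref{dens} gives
\[
\ell=\tfrac12(\partial_1\rho)^2-4\sqrt2\,\theta|\eta|\rho\,\partial_1\rho+\tfrac14d^2-\tfrac14\eta(\eta+d)^2+|\eta|^3+d\,\eta|\eta| .
\]
We have $\frac14|\eta|(\eta+d)^2\le\frac12|\eta|^3+\frac12|\eta|d^2$ and $|d|\eta^2\le\frac18d^2+2\eta^4$. So we can fix $\delta$ such that, on this set,
\[
\ell\ge\tfrac14|\eta|^3-C\theta^2\eta^2\ge-C\theta^6\ge-C|\psi-1|^6 .
\]
Where $|\psi-1|>\delta$, we have $\ell\ge\frac12|\partial_1\psi|^2-C|\psi-1||\partial_1\psi|\ge-C|\psi-1|^6$. The claim follows from \eqref{sob}.
\end{proof}

We now introduce global coordinates on $\cE$, a variant of those used in \cite{LWZ}. Let $X=H^1(\R^3;\R)\times\dot H^1(\R^3;\R)$, with Hilbert norm $\|\cdot\|$. For $z=(f,v)\in X$, let $v^\flat$ be the convolution of $v$ with a fixed mollifier in $C_c^\infty$, and let $h=v-v^\flat$. Then
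\[
\|h\|_{H^1}+\|\n v^\flat\|_{H^1}+\|v^\flat\|_6+\|v^\flat\|_\infty\le C\|\n v\|_2 .
\]
Define $\Psi(z)=u+iv$ with $u=1+f-\frac12(v^\flat)^2$. For $\psi=\Psi(z)$,
\begin{equation}\label{etaf}
\eta+(u-1)^2=-2f-h^2-2hv^\flat .
\end{equation}
Thus $\Psi$ maps $X$ into $\cE$. Conversely, if $\psi=u+iv\in\cE$, then $2(1-u)=\eta+|\psi-1|^2$, which implies $(u-1)^4\le\eta^2+|\psi-1|^6$. Together with \eqref{etaf}, this shows that $\Psi:X\to\cE$ is a bijection and that sets of bounded energy are bounded in $X$. We identify $z$ with $\Psi(z)$. The map $w\mapsto\Psi^{-1}(1+w)$ is a continuous quadratic polynomial from $H^1(\R^3;\C)$ to $X$.

Applying \eqref{zero} to $\Theta+uv-2v+v^3/3$, we find $P=\frac12\int(\eta+(u-1)^2)\partial_1v$. Hence $A$, $B$, $V$ and $P$ are integrals of quadratic forms, with constant coefficients, in
\[
\Lambda(z)=\big(\n u,\n v,\eta,\eta+(u-1)^2\big)=Lz+N(z),\qquad Lz=(\n f,\n v,-2f,-2f).
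\]
The components of $N$ are linear combinations of $v^\flat\n v^\flat$, $hv^\flat$, $h^2$, $f^2$, $f(v^\flat)^2$ and $(v^\flat)^4$. Put
\[
[z]=\|f\|_4+\|h\|_4+\|h\|_{8/3}+\|\n v^\flat\|_{8/3}+\|v^\flat\|_8\le C\|z\| .
\]
By H\"older's inequality, for $z,\tilde z$ in a bounded subset of $X$,
\begin{equation}\label{Nest}
\|N(z)-N(\tilde z)\|_2\le C[z-\tilde z],\qquad\|N'(z)\zeta\|_2\le C[\zeta].
\end{equation}
In particular $A,B,V,P$ are continuous polynomials on $X$. Approximating by compactly supported functions, we obtain for fixed $z^1,\dots,z^k\in X$
\begin{equation}\label{add}
\Big\|\Lambda\Big(\sum_lz^l(\cdot-y_l)\Big)-\sum_l\Lambda(z^l)(\cdot-y_l)\Big\|_2\to0
\quad\text{as }\min_{l\ne l'}|y_l-y_{l'}|\to\infty .
\end{equation}
So these functionals are asymptotically additive. For $\zeta\in C_c^\infty$ we have, in the sense of distributions,
\begin{equation}\label{deriv}
I_c'(z)\zeta=-\int\big\langle ic\,\partial_1\psi+\Delta\psi+\eta\psi,\Psi'(z)\zeta\big\rangle,
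\qquad\|\Psi'(z)\zeta\|_6\le C(1+\|z\|)\|\zeta\| .
\end{equation}
Every test function has the form $\Psi'(z)\zeta$. Thus the critical points of $I_c$ are exactly the solutions in $\cE$ of the equation in $(T_p)$. A nonconstant solution with $c\in[0,\sqrt2]$ will be called a \emph{wave}.

We use the following known facts. For the first see \cite{Fa,BGS}, and for the second see \cite{Gr2}. Both are recalled in \cite[Section 2]{BR}.

\begin{lemma}\label{Lknown}
Every wave $\psi$ is smooth, and $\|\psi\|_{C^k(\R^3)}$ is bounded by a constant depending only on $k$. If $0<c<\sqrt2$, then there is $C=C(\psi)$ such that
\[
|\psi-1|\le C(1+|x|)^{-2},\qquad|\eta|+|\n\psi|\le C(1+|x|)^{-3}.
\]
\end{lemma}

By the equation, every wave also satisfies $\n\psi\in H^1$. Let $\mathcal L=\frac12|\n\psi|^2+\frac14\eta^2-c\,\omega_1$. The rows of the stress tensor $\langle\partial_k\psi,\partial_l\psi\rangle-c\,\omega_k\delta_{l1}-\mathcal L\delta_{kl}$ are integrable and divergence free, so they have zero integral. This gives the Pohozaev identities
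\begin{equation}\label{poho}
A=B+V,\qquad A+V=cP,\qquad c\int\omega_2=c\int\omega_3=0 .
\end{equation}
Consequently every wave satisfies
\begin{equation}\label{poho2}
c>0,\qquad 0<A\le\sqrt2\,P,\qquad F+\la P=B>0 .
\end{equation}

For small waves we can determine the sign of both $\la$ and $F$. The next lemma is an approximate version of the identities for KP-I solitary waves in \cite{dBS}.

\begin{lemma}\label{Lsmall}
There is $\delta_0>0$ such that every wave with $\|\psi-1\|_6\le\delta_0$ has no zeros and satisfies $\frac13B\le\la P\le\frac23B$. In particular $\la>0$ and $\frac12F\le\la P\le2F$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lknown} and interpolation, $\delta=\|\psi-1\|_{C^2}$ is small if $\delta_0$ is small. Writing $\psi=e^{\sigma+i\theta}$, the equation becomes
\begin{align}
\Delta\sigma+|\n\sigma|^2-|\n\theta|^2-c\,\partial_1\theta+\eta&=0,\label{re}\\
\Delta\theta+2\n\sigma\cdot\n\theta+c\,\partial_1\sigma&=0.\label{im}
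\end{align}
Let $M=\|\n\sigma\|_2^2$. By \eqref{im}, $\|\n^2\theta\|_2^2\le CM$, and the $L^2$ field $j-\frac c2\eta e_1$ is divergence free. Testing this field with $\n\theta$ and using \eqref{poho}, we get $\int e^{2\sigma}|\n\theta|^2=cP=2A-B$. Therefore
\[
\int e^{2\sigma}|\n\sigma|^2=3B,\qquad M=3B+O(\delta B).
\]
Now multiply \eqref{re} by $\Delta\sigma$ and integrate. We have
\begin{gather*}
-\int|\n\theta|^2\Delta\sigma=2\int\n^2\theta(\n\theta,\n\sigma)=O(\delta M),\qquad\int\eta\Delta\sigma=2M+O(\delta M),\\
-c\int\partial_1\theta\,\Delta\sigma=c\int\Delta\theta\,\partial_1\sigma=-c^2\|\partial_1\sigma\|_2^2+O(\delta M).
\end{gather*}
Hence $\|\Delta\sigma\|_2^2+(2-c^2)M+c^2\|\n'\sigma\|_2^2=O(\delta M)$, and so
\begin{equation}\label{lowfreq}
\la=O(\delta),\qquad\|\Delta\sigma\|_2^2+\|\n'\sigma\|_2^2=O(\delta B).
\end{equation}
Let $T=\frac14\int\eta\kappa^2$. Multiplying \eqref{re} by $\eta$ gives $2M-2T-2cP+4V=O(\delta B)$. Since $cP-2V=B$, we obtain $T=2B+O(\delta B)$. We integrate \eqref{dens} and use $A+V-\sqrt2\,P=-\la P$ to find
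\begin{equation}\label{key}
\la P+\tfrac14\|\kappa-\eta\|_2^2=T-\tfrac12M+O(\delta B)=\tfrac12B+O(\delta B).
\end{equation}
In particular $\la P\le CB$. It remains to show that $\|\kappa-\eta\|_2^2=O(\delta B)$. By \eqref{re},
\[
\kappa-\eta=\la\,\partial_1\theta-(\partial_1\theta)^2+\Delta\sigma+|\n\sigma|^2-|\n'\theta|^2 .
\]
For the first term, $\|\la\,\partial_1\theta\|_2^2\le C\la^2P=O(\delta B)$. For the second, an integration by parts gives $\|\partial_1\theta\|_4^4\le9\|\theta\|_\infty^2\|\partial_1^2\theta\|_2^2=O(\delta^2B)$. The third is controlled by \eqref{lowfreq}, and the last two have squared $L^2$ norm $O(\delta^2B)$.
\end{proof}

We close this section with a splitting lemma in the spirit of \cite{BC}. It includes the sonic speed, where the remainder may carry momentum.

\begin{lemma}\label{Lsplit}
Let $c\in[0,\sqrt2]$, and let $(z_n)$ be bounded in $X$ with $I_c'(z_n)\to0$. Along a subsequence, there are $k\ge0$ waves $z^1,\dots,z^k$ of speed $c$, and points $y_n^l$ with $|y_n^l-y_n^{l'}|\to\infty$ for $l\ne l'$, such that
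\[
F(z_n)\to\sum_lF(z^l),\qquad B(z_n)\to\sum_lB(z^l),\qquad\lim_nP(z_n)\ge\sum_lP(z^l).
\]
If $c<\sqrt2$, then $r_n=z_n-\sum_lz^l(\cdot-y_n^l)\to0$ in $X$, and the last inequality is an equality.
\end{lemma}

\begin{proof}
Say that a bounded sequence $(r_n)$ vanishes if $r_n(\cdot+y_n)\rightharpoonup0$ for every sequence $(y_n)$. In that case $[r_n]\to0$. Indeed, the lemma of Lions \cite[Lemma I.1]{Li} applies to $f_n$, $h_n$ and $\n v_n^\flat$, while $v_n^\flat$ tends to $0$ uniformly and is bounded in $L^6$.

By \eqref{deriv} and the Rellich theorem, every weak limit of translates of $z_n$ is a critical point of $I_c$. The quadratic part of $I_c$ is
\[
Q_c(f,v)=\int\tfrac12|\n f|^2+\tfrac12|\n v|^2+f^2+cf\,\partial_1v .
\]
The norms of the waves of speed $c$ are bounded away from $0$. For $c<\sqrt2$ this holds because $Q_c$ is coercive, and for $c=\sqrt2$ it follows from Lemma \ref{Lsmall}.

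Start from $r_n=z_n$. As long as $(r_n)$ does not vanish, pass to a subsequence with $r_n(\cdot+y_n^l)\rightharpoonup z^l\ne0$, and subtract $z^l(\cdot-y_n^l)$ from $r_n$. The new centers diverge from the previous ones. Hence $z^l$ is also the weak limit of $z_n(\cdot+y_n^l)$, so it is a wave. Each step lowers $\|r_n\|^2$ by $\|z^l\|^2+o(1)$. After finitely many steps, therefore, $(r_n)$ vanishes. By \eqref{Nest} and \eqref{add},
\[
\Lambda(z_n)=\sum_l\Lambda(z^l)(\cdot-y_n^l)+Lr_n+o(1),\qquad\Lambda'(z_n)r_n=Lr_n+o(1)\qquad\text{in }L^2 .
\]
All mixed products of these terms have integrals tending to $0$. So, up to $o(1)$, each of $F$, $B$, $P$ at $z_n$ equals the sum of its values at the $z^l$ plus its quadratic part at $r_n$. Moreover $2Q_c(r_n)=I_c'(z_n)r_n+o(1)\to0$.

If $c<\sqrt2$, this gives $r_n\to0$. If $c=\sqrt2$ and $r_n=(f_n,v_n)$, it says that $\n f_n$, $\n'v_n$ and $\partial_1v_n+\sqrt2f_n$ tend to $0$ in $L^2$. The quadratic parts of $F$ and $B$ then tend to $0$, and that of $P$ equals $-\int f_n\partial_1v_n=\sqrt2\|f_n\|_2^2+o(1)$.
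\end{proof}

\section{Proof of Theorem \ref{T1}}

We impose the constraint through a penalization. For $p>0$ and $(1+p)^{-2}\le\mu\le\sqrt2$, set
\[
G=G_\mu=F+\mu(P-p)^+,\qquad\beta=\beta(p)=\frac1{4C_0(1+p)} .
\]
We first describe the geometry of $G$. We then study configurations of distant waves, and finally we choose $\mu$.

\begin{lemma}\label{Lbar}
If $B\le\beta$, then $G\ge B/2$.
\end{lemma}

\begin{proof}
We may assume $G\le1$. Then $A\le F+\sqrt2\,P\le\sqrt2(1+p)+\sqrt2(P-p)^+$. Since $\sqrt2\,C_0\beta^2\le\mu$, Lemma \ref{LGN} gives
\[
G\ge B\big(1-\sqrt2\,C_0(1+p)\beta\big)+\big(\mu-\sqrt2\,C_0\beta^2\big)(P-p)^+\ge B/2 .\qedhere
\]
\end{proof}

Thus $\{G<\beta/2\}$ is the disjoint union of the open sets
\[
Z^-=\{G<\beta/2,\ B<\beta\},\qquad Z^+=\{G<\beta/2,\ B>\beta\}.
\]
The constant $1$ belongs to $Z^-$, and $\{G<0\}\subset Z^+$. When $Z^+\ne\emptyset$, let $\Gamma$ be the set of continuous paths in $X$ from $Z^-$ to $Z^+$, and define
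\begin{equation}\label{level}
m=m_\mu=\inf_{\gamma\in\Gamma}\max_\gamma G\ge\beta/2 .
\end{equation}

\begin{lemma}\label{Lup}
There is $C_1\ge1$ such that, for all large $p$ and all admissible $\mu$, we have $Z^+\ne\emptyset$ and $m_\mu\le C_1/p$.
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(\R^3;\R)$ with $\int(\partial_1\varphi)^3>0$. After multiplying it by a large constant, we have
\[
a:=\int\tfrac14(\partial_1^2\varphi)^2+\tfrac12|\n'\varphi|^2<b:=\tfrac1{\sqrt2}\int(\partial_1\varphi)^3 .
\]
Let $\eps=\|\partial_1\varphi\|_2^2/(\sqrt2\,p)$. For $t\in[0,1]$ set
\[
\theta=t\eps\varphi(\eps x_1,\eps^2x'),\qquad\eta=\sqrt2\,\partial_1\theta,\qquad\psi_t=\sqrt{1-\eta}\,e^{i\theta}.
\]
Then $P(\psi_t)=t^2p$. By \eqref{dens}, $G(\psi_t)=F(\psi_t)=\eps\big(at^2-bt^3+O(\eps^2)\big)$. For large $p$ this path joins $1$ to $\{G<0\}$, and its maximum is $O(1/p)$.
\end{proof}

The functional $G$ is Lipschitz on bounded sets, and we treat it as in \cite{Ch}. Let $\cM(z)$ be $\{0\}$, $[0,\mu]$ or $\{\mu\}$, according as $P(z)<p$, $P(z)=p$ or $P(z)>p$. Put
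\[
|dG|(z)=\min_{\la\in\cM(z)}\|F'(z)+\la P'(z)\| .
\]

\begin{lemma}\label{Ldef}
Suppose that $|dG|>\eps$ on a closed set $D$. Then there is a continuous flow on $X$, with velocity of norm at most $1$, along which $G$ is nonincreasing, and decreases at rate at least $\eps$ while in $D$. In particular, $Z^\pm$ are forward invariant.
\end{lemma}

\begin{proof}
Let $z_0\in D$. The gradients $\n F(z_0)+\la\n P(z_0)$, $\la\in\cM(z_0)$, form a segment. Normalizing its point of least norm, we get a unit vector $w$ with $(F'+\la P')(z_0)w>\eps$ for all $\la\in\cM(z_0)$. The same holds at all $z$ near $z_0$, since $\cM(z)\subset\cM(z_0)$ there. Glue these vectors, and the zero vector on $X\setminus D$, by a locally Lipschitz partition of unity, and call the resulting field $W$. The right derivative of $G$ along a $C^1$ curve is $\max_{\la\in\cM(z)}(F'+\la P')(z)\dot z$. So the flow of $-W$ has the required properties.
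\end{proof}

Let $(z_n)$ be a bounded Palais--Smale sequence, that is, $G(z_n)$ converges and $|dG|(z_n)\to0$. Along a subsequence, the multipliers converge to some $\la\in[0,\mu]$, and $P(z_n)\to q$. Lemma \ref{Lsplit} applies with $c=\sqrt2-\la$, and we obtain
\begin{equation}\label{data}
\begin{gathered}
\lim_nG(z_n)=\sum_lF(z^l)+\mu(q-p)^+,\qquad\sum_lP(z^l)\le q,\\
\la<\mu\ \Longrightarrow\ q\le p,\qquad\qquad\la>0\ \Longrightarrow\ \sum_lP(z^l)=q\ge p .
\end{gathered}
\end{equation}
The next three lemmas serve to exclude $k\ge2$.

\begin{lemma}\label{Lneg}
If $z$ is a wave of speed $c<\sqrt2$, then there is $\zeta\in X$ with $I_c''(z)[\zeta,\zeta]<0$ and $P'(z)\zeta>0$.
\end{lemma}

\begin{proof}
Let $\psi=\Psi(z)$, $a=B/(2A)$ and $\psi_t(x)=\psi\big(x_1/(1+at),x'/\sqrt{1+t}\big)$. Then $P(\psi_t)=(1+t)P$. By \eqref{poho},
\[
I_c(\psi_t)=(1+at)B+(1+t)\Big(\frac A{1+at}+(1+at)V-cP\Big)=B-\frac{B^2}{4A}t^2+O(t^3).
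\]
Lemma \ref{Lknown} and interior $H^2$ estimates show that $\psi-1$, $|x||\n\psi|$ and $|x||\n^2\psi|$ belong to $L^2$. So $t\mapsto\psi_t$ is $C^1$ in $1+H^1$, hence in $X$. Since $I_c'(z)=0$, its derivative at $t=0$ is the required $\zeta$.
\end{proof}

The following interaction estimate uses the Fourier representation of waves on which Gravejat's work \cite{Gr1,Gr2} is based.

\begin{lemma}\label{Lattr}
Let $z^1,z^2$ be waves with the same speed $c<\sqrt2$. There is $\alpha>0$ and, for every large $R$, there are $y_R\in\R^3$ and $z_R\in X$ such that $|y_R|\ge R/2$, $\|z_R-z^1-z^2(\cdot-y_R)\|\to0$ as $R\to\infty$, and
\[
I_c(z_R)\le I_c(z^1)+I_c(z^2)-\alpha R^{-3},\qquad\|I_c'(z_R)\|\le CR^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\psi=\Psi(z^1)$ and $\tilde\psi=\Psi(z^2)(\cdot-y)$. Quantities related to $\tilde\psi$ carry a tilde. We take $z_R=\Psi^{-1}(\psi\tilde\psi)$ for a suitable $y=y_R$.

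\emph{Step 1. The product is an approximate solution.}
By Lemma \ref{Lknown}, $(\psi-1)(\tilde\psi-1)$ and $v^\flat\tilde v^\flat$ tend to $0$ in $H^1$ as $|y|\to\infty$. Hence $\Psi^{-1}(\psi\tilde\psi)-z^1-z^2(\cdot-y)\to0$ in $X$. Inserting $\psi\tilde\psi$ in the equation leaves the error $2\n\psi\cdot\n\tilde\psi-\eta\tilde\eta\,\psi\tilde\psi$. It is bounded by $C(1+|x|)^{-3}(1+|x-y|)^{-3}$, so its $L^{6/5}$ norm is $O(|y|^{-3})$. By \eqref{deriv}, $\|I_c'(\psi\tilde\psi)\|=O(|y|^{-3})$.

\emph{Step 2. The interaction.}
Put $g=|\n\psi|^2+\eta^2$ and $Y=j-\frac c2\eta e_1$. Multiplying the equation by $\bar\psi$ gives
\begin{equation}\label{hydro}
-\tfrac12\Delta\eta+\eta-cj_1=g,\qquad\operatorname{div}Y=0 .
\end{equation}
The current of $\psi\tilde\psi$ is $(1-\tilde\eta)j+(1-\eta)\tilde\jmath$. Arguing as for \eqref{zero}, we get
\[
P(\psi\tilde\psi)=P+\tilde P+\frac12\int(\tilde\eta j_1+\eta\tilde\jmath_1).
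\]
Let $J(y)=I_c(\psi\tilde\psi)-I_c(\psi)-I_c(\tilde\psi)$. Using $\bar\psi\n\psi=-\frac12\n\eta+ij$, we find
\[
J=\int\tfrac14\n\eta\cdot\n\tilde\eta+j\cdot\tilde\jmath+\tfrac12\eta\tilde\eta-\tfrac c2(\tilde\eta j_1+\eta\tilde\jmath_1)-\tfrac12(\tilde\eta g+\eta\tilde g)+\tfrac14\eta^2\tilde\eta^2 .
\]
We test the first equation of \eqref{hydro} with $\tilde\eta/2$. We also use that $Y$ is orthogonal to the gradient $\tilde\jmath+2\tilde\omega$. This leaves
\begin{equation}\label{J}
J(y)=\int-2\,Y\cdot\tilde\omega-\tfrac12\eta\tilde g+\tfrac14\eta^2\tilde\eta^2 .
\end{equation}

\emph{Step 3. The sign of $J$ at large distances.}
Let $\Pi(\xi)$ be the orthogonal projection onto $\xi^\perp$, and let $\tau=\xi_1^2/|\xi|^2$. Since $j+2\omega$ is a gradient, the Fourier transform of \eqref{hydro} gives
\[
\widehat Y=-\Pi\big(2\widehat\omega+\tfrac c2\widehat\eta\,e_1\big),\qquad
\widehat\eta=\frac{2\big(\widehat g-2c(\Pi\widehat\omega)_1\big)}{2+|\xi|^2-c^2\tau}.
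\]
These functions are bounded, because $g,\omega\in L^1$ and $c^2<2$. By \eqref{poho}, $\widehat\omega(0)=Pe_1$. Set $\nu(\tau)=\int g+2cP(\tau-1)$. For $\xi\ne0$ and $R\to\infty$,
\[
\widehat\eta(\xi/R)\to\frac{2\nu(\tau)}{2-c^2\tau},\qquad
\widehat Y_1(\xi/R)\to-(1-\tau)\Big(2P+\frac{c\,\nu(\tau)}{2-c^2\tau}\Big).
\]
Each term of \eqref{J} is a convolution in $y$. Hence $\widehat J$ is bounded, and
\[
\widehat J(\xi/R)\to\text{const}+4P\tilde P(1-\tau)-\frac{\nu(\tau)\tilde\nu(\tau)}{2-c^2\tau}
=\text{const}-\frac{\nu(\tau_0)\tilde\nu(\tau_0)}{2-c^2\tau},\qquad\tau_0=\frac2{c^2}.
\]
The last equality follows by expanding $\nu$ and $\tilde\nu$ around $\tau_0$. Since $\tau_0>1$, the number $b=\frac{c^2}4\nu(\tau_0)\tilde\nu(\tau_0)$ is positive. With $\varsigma=1-c^2/2$, the limit equals
\[
\text{const}-\frac{b\,\xi_1^2}{\varsigma\xi_1^2+|\xi'|^2}.
\]
By dominated convergence, in the sense of distributions on $\R^3\setminus\{0\}$,
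\[
R^3J(Ry)\to\frac b{4\pi}\,\partial_1^2\big(y_1^2+\varsigma|y'|^2\big)^{-1/2}.
\]
The right-hand side is negative near $e_2$. Testing with a nonnegative function supported near $e_2$, we find for every large $R$ a point $y_R$ with $|y_R-Re_2|\le R/2$ and $J(y_R)\le-\alpha R^{-3}$.
\end{proof}

\begin{lemma}\label{Lconn}
Let $z^1,\dots,z^k$, with $k\ge2$, be waves of the same speed $c<\sqrt2$ such that $\sum_lP(z^l)=p$. Set $\bar m=\sum_lF(z^l)$ and
\[
\cN_\delta=\Big\{\sum_lz^l(\cdot-y_l)+r\ :\ \|r\|<\delta,\ |y_l-y_{l'}|>1/\delta\text{ for }l\ne l'\Big\}.
\]
\begin{enumerate}
\item[(i)] As $\delta\to0$, $\sup_{z\in\cN_\delta}\dist(z,\{G<\bar m\})\to0$.
\item[(ii)] For small $\delta$, the set $\cN_\delta\cap\{G<\bar m\}$ lies in one path component of $\{G<\bar m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta^1,\zeta^2$ be given by Lemma \ref{Lneg} for $z^1,z^2$. For $z=\sum_lz^l(\cdot-y_l)+r\in\cN_\delta$ and $s\in\R^2$, put
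\[
z(s)=z+s_1\zeta^1(\cdot-y_1)+s_2\zeta^2(\cdot-y_2),\qquad\mathcal I(s)=I_c(z(s)),\qquad\mathcal P(s)=P(z(s)).
\]
The functions $\mathcal I$ and $\mathcal P$ are polynomials of bounded degree. By \eqref{add}, as $\delta\to0$ they converge, uniformly in $(y,r)$, to
\[
\mathcal I_0(s)=I_c(z^1+s_1\zeta^1)+I_c(z^2+s_2\zeta^2)+\sum_{l\ge3}I_c(z^l)
\]
and to the analogous polynomial $\mathcal P_0$. We have $\n\mathcal I_0(0)=0$, $\mathcal P_0(0)=p$ and $\partial_2\mathcal P_0(0)>0$. The Hessian of $\mathcal I_0$ is negative definite on a closed disc $\mathbb D$ centered at $0$. Note also that $G-I_c$ is a function of $P$ alone, and that
\begin{equation}\label{onSp}
G=\bar m+I_c-\mathcal I_0(0)\qquad\text{on }S_p .
\end{equation}

By the implicit function theorem there is $t_0>0$ with the following property. For $\delta$ small and $q$ close to $p$, the set $\{\mathcal P=q\}$ contains an arc $s(t)=(t,s_2(t))\in\mathbb D$, $|t|\le t_0$. This arc passes through $0$ if $q=P(z)$. As $\delta\to0$ and $q\to p$, it converges in $C^2$ to an arc $s^0(t)$ of $\{\mathcal P_0=p\}$ with $s^0(0)=0$. Decreasing $t_0$, we may assume that $(\mathcal I_0\circ s^0)''\le-4a<0$ on $[-t_0,t_0]$.

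Take first $q=P(z)$. For small $\delta$, the function $t\mapsto G(z(s(t)))$ has second derivative at most $-2a$. So, for at least one choice of sign,
\begin{equation}\label{desc}
G(z(s(\pm t)))\le G(z)-at^2\qquad\text{for all }t\in[0,t_0].
\end{equation}
Since $G(z)\to\bar m$ as $\delta\to0$, and $\|z(s(\pm t))-z\|\le Ct$, this proves (i).

Define $\cN^\pm_\eps$ in the same way as $\cN_\eps$, with $z^l$ replaced by $z^l+s^0_l(\pm t_0)\zeta^l$ for $l=1,2$. Both sets are path connected, because the admissible configurations $(y_1,\dots,y_k)$ in $\R^3$ form a path connected set. Since $\mathcal I_0(s^0(\pm t_0))<\mathcal I_0(0)$, we can fix $\eps$ such that $\cN_\eps^\pm\subset\{G<\bar m\}$. For $\delta$ small and $q$ close to $p$, we have $z(s(\pm t_0))\in\cN^\pm_\eps$. By \eqref{desc}, every point of $\cN_\delta\cap\{G<\bar m\}$ is then joined within $\{G<\bar m\}$ to $\cN^+_\eps$ or to $\cN^-_\eps$.

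It remains to join $\cN^+_\eps$ to $\cN^-_\eps$. Take $z=z_R+\sum_{l\ge3}z^l(\cdot-y_l)$, with $z_R$ from Lemma \ref{Lattr}, $y_1=0$ and $y_2=y_R$. For each large $R$, choose $y_3,\dots,y_k$ so far from each other and from $y_1,y_2$ that all mutual distances are at least $R/2$ and
\[
\mathcal I(0)\le\mathcal I_0(0)-\tfrac\alpha2R^{-3},\qquad|\n\mathcal I(0)|\le CR^{-3}.
\]
Then $z\in\cN_\delta$, with $\delta\to0$ as $R\to\infty$. Since the Hessian of $\mathcal I$ is uniformly negative on $\mathbb D$, for large $R$ we get
\[
\max_{\mathbb D}\mathcal I\le\mathcal I_0(0)-\tfrac\alpha2R^{-3}+CR^{-6}<\mathcal I_0(0).
\]
By \eqref{onSp}, the arc $z(s(t))$ corresponding to $q=p$ lies in $\{G<\bar m\}$. It joins $\cN^-_\eps$ to $\cN^+_\eps$.
\end{proof}

\begin{prop}\label{Pmain}
Assume that $Z^+\ne\emptyset$. Assume also that there are a bounded set $\cB\subset X$ and paths $\gamma_n\in\Gamma$ such that $\max_{\gamma_n}G\to m$ and $\gamma_n\cap\{G\ge m\}\subset\cB$. Then there are $\la\in[0,\mu]$ and $k\ge1$ waves $z^l$ of speed $\sqrt2-\la$, with $\sum_lP(z^l)\le\sup_\cB P$, such that one of the following holds:
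\begin{enumerate}
\item[(a)] $0<\la<\mu$, $k=1$, $P(z^1)=p$ and $F(z^1)=m$;
\item[(b)] $\la=0$, $\sum_lP(z^l)\le p$ and $\sum_lF(z^l)=m$;
\item[(c)] $\la=\mu$, $\sum_lP(z^l)\ge p$ and $\sum_lF(z^l)\le m$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. A localized Palais--Smale sequence.}
We use the localization principle of \cite{GP}. Let $\cU$ be the union of the components of the open set $\{G<m\}$ that meet $Z^-$. Let $\cU'$ be the union of the other components. By the definition of $m$, $Z^+\subset\cU'$. The closed set
\[
\Sigma=\{z:\dist(z,\cU)=\dist(z,\cU')\}
\]
meets every path of $\Gamma$, and $G\ge m$ on $\Sigma$. Given $\eps>0$, suppose that $|dG|>\eps$ on
\[
D=\{z:\ \dist(z,\Sigma)\le\eps,\ \dist(z,\cB)\le\eps,\ m\le G(z)\le m+\eps^2\}.
\]
Choose $n$ with $\max_{\gamma_n}G<m+\eps^2$, and move $\gamma_n$ by the flow of Lemma \ref{Ldef} for time $\eps$. The new path belongs to $\Gamma$, so some trajectory ends in $\Sigma$. This trajectory starts in $\cB$ and stays in $D$. Hence $G$ drops along it by at least $\eps^2$, and ends below $m$. This is impossible on $\Sigma$.

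Letting $\eps\to0$, we obtain a Palais--Smale sequence $(z_n)$ at level $m$ with $\dist(z_n,\Sigma)\to0$ and $\dist(z_n,\cB)\to0$.

\emph{Step 2. Exclusion of splitting.}
The sequence is bounded, so \eqref{data} holds, with $q\le\sup_\cB P$. If $k=0$, then $m>0$ forces $q>p$, hence $\la=\mu$ and $q=0$, a contradiction. So $k\ge1$. The cases $\la=0$ and $\la=\mu$ give (b) and (c).

Let $0<\la<\mu$. Then $\sum_lP(z^l)=p$, $\sum_lF(z^l)=m$, and the remainder in Lemma \ref{Lsplit} tends to $0$. Suppose that $k\ge2$. By Lemma \ref{Lconn}(i), $\dist(z_n,\cU\cup\cU')\to0$. Since $z_n$ approaches $\Sigma$, both $\dist(z_n,\cU)$ and $\dist(z_n,\cU')$ tend to $0$. Thus every $\cN_\delta$ meets both $\cU$ and $\cU'$. This contradicts Lemma \ref{Lconn}(ii).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Let $p$ be large. We choose $\mu$ by Struwe's monotonicity argument \cite{St}. As $\mu$ increases, $G_\mu$ increases and $\Gamma$ shrinks, so $m_\mu$ is nondecreasing. Since $0<m_\mu\le C_1/p$, there is
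\[
\mu\in\big(4C_1p^{-2},\,8C_1p^{-2}\big)
\]
at which $m_\mu$ is differentiable, with derivative at most $p/4$. Let $\mu_n\downarrow\mu$. For large $n$ there are paths $\gamma_n$, admissible for $\mu_n$ and hence for $\mu$, such that
\[
\max_{\gamma_n}G_{\mu_n}\le m_\mu+p(\mu_n-\mu).
\]
At the points of $\gamma_n$ where $G_\mu\ge m_\mu$, this gives $(P-p)^+\le p$. So Proposition \ref{Pmain} applies with $\cB=\{P\le2p,\ F\le1\}$, a set of bounded energy.

By \eqref{poho2}, the resulting waves satisfy
\[
A(z^l)\le2\sqrt2\,p,\qquad\sum_lB(z^l)\le m_\mu+2\mu p\le17C_1/p .
\]
By \eqref{sob}, $\|\Psi(z^l)-1\|_6^6\le C/p$. Hence Lemma \ref{Lsmall} applies to each of them. It gives $\la>0$, which excludes (b). In case (c) it would give
\[
\mu p\le\la\sum_lP(z^l)\le2\sum_lF(z^l)\le2C_1/p,
\]
contrary to the choice of $\mu$. So (a) holds, and $\psi_p=\Psi(z^1)$ solves $(T_p)$ with $c_p=\sqrt2-\la$.

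We have $\beta(p)/2\le F(\psi_p)\le C_1/p$ and $\frac12F(\psi_p)\le\la p\le2F(\psi_p)$. These are the required estimates. Finally, $\psi_p$ has no zeros by Lemma \ref{Lsmall}, and $\|\psi_p-1\|_\infty\to0$ by the $L^6$ bound and Lemma \ref{Lknown}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $\mu=\sqrt2$, so that
\[
G=E-\sqrt2\min\{P,p\}\ge E-\sqrt2\,p .
\]
Thus $G$ is bounded below and its sublevel sets are bounded. We set
\[
p_*=\max\{p_0/2,\ p_0-\beta(p_0)/4\}
\]
and claim that $Z^+\ne\emptyset$ for every $p>p_*$.

If $p>p_0$, then $G$ takes negative values by \eqref{p0}. If $p_*<p\le p_0$, then \eqref{p0} provides $\psi$ with $F(\psi)<0$ and $P(\psi)<p+\beta(p)/4$. It follows that $G(\psi)<\beta(p)/2$ and $A(\psi)<\sqrt2(1+p)$. Lemma \ref{LGN} gives $B(\psi)>1/(C_0A(\psi))>\beta(p)$. So $\psi\in Z^+$.

\subsection{Existence of a local minimizer}

Let $e=\inf_{Z^+}G<\beta/2$, and let $(\tilde z_n)\subset Z^+$ be any minimizing sequence. Choose $\eps_n\to0$ with $G(\tilde z_n)<e+\eps_n^2$. The closed ball of radius $\eps_n$ about $\tilde z_n$ contains a point $z_n$ with $|dG|(z_n)\le\eps_n$. Otherwise the flow of Lemma \ref{Ldef} would take $\tilde z_n$ below the level $e$ without leaving $Z^+$.

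Thus $(z_n)$ is a bounded Palais--Smale sequence at level $e$, and \eqref{data} holds. Moreover
\[
\sum_lB(z^l)=\lim_nB(z_n)\ge\beta .
\]
In particular $k\ge1$, and so $\la<\sqrt2$ by \eqref{poho2}. If $\la=0$, then \eqref{poho2} gives $e=\sum_lF(z^l)=\sum_lB(z^l)\ge\beta$, which is false. Therefore
\[
0<\la<\sqrt2,\qquad\sum_lP(z^l)=p,\qquad\sum_lF(z^l)=e .
\]

Suppose that $k\ge2$. Lemma \ref{Lconn}(i) gives points $z_n'$ with $G(z_n')<e$ and $\|z_n'-\tilde z_n\|\to0$. For large $n$, the segment from $\tilde z_n$ to $z_n'$ lies in $\{G<\beta/2\}$, hence in $Z^+$. This contradicts the definition of $e$.

So $k=1$. Along a subsequence and up to translations, $\tilde z_n$ converges strongly to a wave $\phi_p$ with $P(\phi_p)=p$ and $G(\phi_p)=e$. Since $B(\phi_p)\ge\beta$, Lemma \ref{Lbar} shows that $\phi_p\in Z^+$. The set $Z^+$ is open and $G=E-\sqrt2\,p$ on $S_p$. Hence $\phi_p$ is a local minimizer of $E$ on $S_p$.

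Finally, let $p<p_0$ and $1<t^2<p_0/p$. The function $\phi_p(x_1,x'/t)$ has momentum $t^2p<p_0$. By \eqref{p0}, its value of $F$ is nonnegative, that is,
\[
t^2F(\phi_p)-(t^2-1)B(\phi_p)\ge0 .
\]
Therefore $F(\phi_p)>0$. \qed

\subsection{Mountain pass solution}

We apply Proposition \ref{Pmain} to any minimizing sequence of paths, with the bounded set $\cB=\{G\le m+1\}$. Case (c) would give a wave of speed $0$, which is impossible by \eqref{poho2}. Case (b) would give a wave of speed $\sqrt2$ and momentum at most $p$, which is excluded by assumption. So (a) holds. We obtain a solution $\psi$ of $(T_p)$ with speed in $(0,\sqrt2)$ and, by \eqref{level},
\[
E(\psi)-\sqrt2\,p=m\ge\beta/2>\max\{0,\ E(\phi_p)-\sqrt2\,p\}.
\]
This completes the proof of Theorem \ref{T2}. \qed

\end{document}
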